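\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}[2]{\frac{\dif#1}{\dif#2}}
\newcommand{\A}{\mathcal{A}_\lambda}

\begin{document}

\title{Cavitation with infinite energy: a calibration approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider radial deformations of a compressible elastic ball in $\Real^n$ whose stored energy grows like the $n$th power of the principal stretches, so that opening a cavity costs infinite energy. Negr\'on--Marrero and Sivaloganathan showed that cavitating equilibria nevertheless exist beyond a critical boundary displacement, and that they minimize a renormalized energy. We give a short, self--contained proof of their result. From one scalar initial value problem we construct a null Lagrangian that lies below the renormalized integrand. Existence, uniqueness and regularity of the minimizer, the condition at the cavity and the critical displacement then follow from the case of equality. The proof uses neither weak convergence nor regularity theory, and it needs fewer hypotheses on the volumetric part of the energy.
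\end{abstract}

\section{Introduction}
The variational theory of cavitation goes back to Ball \cite{Ba82}, who showed that a sufficiently stretched elastic ball can lower its energy by opening a hole at its centre. The radial problem was studied further by Stuart \cite{St85}, by shooting, and by Sivaloganathan \cite{Si86a,Si86b}, by phase plane and field theory methods. A hole can have finite energy only if the exponent of growth in the deformation gradient is smaller than the dimension $n$. For the borderline exponent $n$, Ball \cite[pp.~606--607]{Ba82} found cavitating equilibria for a particular planar material. Negr\'on--Marrero and Sivaloganathan \cite{NeSi22} then solved the displacement boundary value problem for a class of such materials, by minimizing an energy from which the divergent part has been removed. Our purpose is to give a simpler proof of their main result.

Let $n\ge2$ and $\kappa>0$. In terms of the principal stretches, the stored energy is
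\begin{equation}\label{Phi}
\Phi(v_1,\ldots,v_n)=\frac{\kappa}{n}\sum_{i=1}^n v_i^n+h(v_1\cdots v_n),
\end{equation}
and our only assumption is that
\begin{equation}\label{H}
h:(0,\infty)\to[0,\infty)\ \mbox{ is convex and $C^1$},\qquad
\lim_{\delta\to0^+}h'(\delta)=-\infty.
\end{equation}
A radial deformation $\mathbf{x}\mapsto r(R)\mathbf{x}/R$, $R=|\mathbf{x}|$, of the unit ball has stretches $(r',r/R,\ldots,r/R)$. Functions of the stretches are evaluated there unless other arguments are shown. Given the boundary displacement $\lambda>0$, the admissible set is
\[
\A=\{r\in W^{1,1}(0,1)\,:\,r(0)\ge0,\ r(1)=\lambda,\ r'>0\mbox{ a.e.}\}.
\]
The energy $I(r)=\int_0^1R^{n-1}\Phi\,\dif R$ has the Euler--Lagrange equation
\begin{equation}\label{EL}
\td{}{R}\left[R^{n-1}\Phi_{,1}\right]=(n-1)R^{n-2}\Phi_{,2}.
\end{equation}
By a \textit{solution} on $(0,1]$ or $(0,\infty)$ we mean a $C^1$ function with $r,r'>0$ for which the bracket is $C^1$ and the equation holds. It is \textit{cavitating} if $r(0):=r(0^+)>0$.

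Throughout we write $k=\kappa(n-1)/n$. Since $R^{n-1}\Phi\ge k\,r(0)^n/R$, we have $I(r)=\infty$ whenever $r(0)>0$. The modified functional of \cite{NeSi22} is
\begin{align}
\hat I(r)&=\int_0^1R^{n-1}\hat\Phi\,\dif R-k\lambda^n\ln\lambda,\label{Ihat}\\
\hat\Phi(v_1,\ldots,v_n)&=\frac{\kappa}{n}v_1^n+h(v_1\cdots v_n)
+v_1\cdots v_n\big(k+\kappa\ln(v_2\cdots v_n)\big).\nonumber
\end{align}
The radial Cauchy stress and its modified version are $T=(R/r)^{n-1}\Phi_{,1}$ and $\hat T=(R/r)^{n-1}\hat\Phi_{,1}$.

The main result of \cite{NeSi22} is contained in Theorems 3.1--3.3 and Propositions 3.5 and 3.6 of the arXiv version. It says that $\hat I$ attains its minimum on $\A$, that minimizers solve \eqref{EL}, and that they are homogeneous for small $\lambda$ and cavitate for large $\lambda$. In the latter case $\hat T$ vanishes at the cavity. The cavitating solutions with this property are rescalings of a single one, whose slope at infinity is the critical displacement. The proof there follows the scheme of \cite{Ba82}, to which several steps are referred. The direct method gives a minimizer, a regularity argument gives the equation and the condition at the cavity, and a trial function shows that cavitation occurs. The critical displacement is then obtained from uniqueness for an initial value problem for $\hat T$.

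We start from that initial value problem, and we need only the \emph{existence} of a solution. In Section \ref{sec:mod} we use it to construct a function $V$ of one variable such that
\[
nR^{n-1}\hat\Phi\ \ge\ \td{}{R}\left[R^n\,V\!\left(\frac{r^n}{R^n}\right)\right]
\quad\mbox{for all }r\in\A,
\]
with equality precisely when $r$ satisfies a certain first order equation. In Section \ref{sec:min} we deduce all the assertions above, together with uniqueness of the minimizer for every $\lambda$ (Theorem \ref{main}).

The ingredients have a history. Proving minimality by such an inequality, or \textit{calibration}, is the classical method of Weierstrass and Hilbert. Its use in radial elasticity, including finite energy cavitation, is due to Sivaloganathan \cite{Si86b} (see also \cite{Si89}), and this is the closest precedent for our argument. The volume variables and the initial value problem come from \cite{Ba82,NeSi22}. Our formula for $V$ is the flux in the radial form of Green's divergence identity \cite{Gr73}, which is used in \cite{NeSi22} to motivate \eqref{Ihat}. What we add is the observation that a calibration for $\hat I$ can be written down before any equilibrium is known, and that it then replaces all four steps of the earlier proof.

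\section{A calibration for the modified functional}\label{sec:mod}
We use the variables
\[
w=\left(\frac rR\right)^n,\qquad \delta=r'\left(\frac rR\right)^{n-1},\qquad
t=\frac{\delta}{w}=\frac{Rr'}{r},
\]
which satisfy
\begin{equation}\label{kin}
(r^n)'=nR^{n-1}\delta,\qquad Rw'=n(\delta-w).
\end{equation}
In these variables $\hat\Phi$ becomes
\[
L(\delta,w)=\frac\kappa n\,\delta^nw^{1-n}+h(\delta)+k\delta(1+\ln w),
\]
and with $m(t)=k(1+t+\cdots+t^{n-2})>0$ we have
\begin{equation}\label{partials}
L_\delta=\kappa t^{n-1}+h'(\delta)+k(1+\ln w)=\hat T,\qquad
L_w=k(t-t^n)=t(1-t)m(t).
\end{equation}
Thus $L$ is strictly convex in $\delta$. Also $L_w$ has the sign of $w-\delta$, so that
\begin{equation}\label{G}
L(\delta,w)\ge G(\delta):=L(\delta,\delta)=\kappa\delta+h(\delta)+k\delta\ln\delta.
\end{equation}
In particular $L$ is bounded below, and $\hat I:\A\to(-\infty,\infty]$ is well defined. The derivative $G'(w)=L_\delta(w,w)$ increases strictly from $-\infty$ to $\infty$. We define $\bar\lambda>0$ by $G'(\bar\lambda^n)=0$, that is, by $\hat\Phi_{,1}(\bar\lambda,\ldots,\bar\lambda)=0$.

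\subsubsection*{The equilibrium equations}
We have $\hat\Phi-\Phi=k(\delta\ln w+\delta-w)$, and hence
\begin{equation}\label{null}
\hat T=T+k(1+\ln w),\qquad
R^{n-1}(\hat\Phi-\Phi)=k\,\td{}{R}\left[r^n\ln\frac rR\right].
\end{equation}
The second identity shows that $\hat I$ is the renormalized energy
\[
\hat I(r)=\lim_{\eps\to0^+}\left[\int_\eps^1R^{n-1}\Phi\,\dif R
-k\,r(\eps)^n\ln\frac{r(\eps)}{\eps}\right].
\]
By the chain rule,
\[
R^{n-1}\hat\Phi_{,1}=r^{n-1}\hat T,\qquad
(n-1)R^{n-2}\hat\Phi_{,2}=(r^{n-1})'\,\hat T+\frac{nr^{n-1}}{R}L_w.
\]
So the Euler--Lagrange equation of $\hat I$, namely \eqref{EL} with $\hat\Phi$ in place of $\Phi$, reads
\begin{equation}\label{ELT}
R\,\td{\hat T}{R}=nL_w(\delta,w).
\end{equation}
The same computation turns \eqref{EL} itself into $RT'=nL_w+nk(1-t)$. Since $R(\ln w)'=n(t-1)$, it follows from \eqref{null} that \eqref{EL} and \eqref{ELT} have the same solutions.

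\subsubsection*{The stress as a function of the strain}
We first solve the relation $L_\delta=\hat T$ for the determinant.

\begin{lem}\label{lem:d}
For $w>0$ and $p\in\Real$, the equation $L_\delta(\delta,w)=p$ has a unique root $\delta=d(w,p)>0$. The function $d$ is locally Lipschitz, and $d(w,p)\to0$ as $w\to\infty$, uniformly for bounded $p$.
\end{lem}
\begin{proof}
By \eqref{H} and \eqref{partials}, $L_\delta$ is continuous and increases strictly in $\delta$ from $-\infty$ to $\infty$. Hence $d$ is well defined and continuous. On a compact rectangle in $(0,\infty)^2$, the difference quotients of $L_\delta$ in $\delta$ are at least some $c>0$, because of the term $\kappa t^{n-1}$. Those in $w$ are bounded in modulus by some $C$. Locally, therefore,
\[
c\,|d(w_1,p_1)-d(w_2,p_2)|\le|p_1-p_2|+C|w_1-w_2|.
\]
The last assertion holds because $h'(d)\le p-k(1+\ln w)$ and $h'$ is nondecreasing.
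\end{proof}

Dividing \eqref{ELT} by the second equation in \eqref{kin} suggests the following problem for the stress $y=\hat T$ as a function of $x=1/w$, the cavity being at $x=0$:
\begin{equation}\label{IVP}
\td yx=f(x,y):=d(1/x,y)\;m\big(x\,d(1/x,y)\big),\qquad y(0)=0.
\end{equation}
Set $f=0$ for $x\le0$. By Lemma \ref{lem:d}, $f$ is then continuous on $\Real^2$, so \eqref{IVP} has a solution by Peano's theorem. We fix \emph{any} solution $y$, continued to a maximal interval $[0,x^*)$.

Since $f>0$ for $x>0$, the function $y$ is strictly increasing, and by maximality either $x^*=\infty$ or $y(x)\to\infty$ as $x\to x^*$. In both cases $y(x)-G'(1/x)$ increases strictly from $-\infty$ to $\infty$ on $(0,x^*)$. We denote its unique zero by $1/w_c$ and put $\lambda_c=w_c^{1/n}$. As $G'(w_c)=y(1/w_c)>0$, we have $\lambda_c>\bar\lambda$. Now let
\[
P(w)=\begin{cases}G'(w),&0<w\le w_c,\\ y(1/w),&w\ge w_c,\end{cases}
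\qquad\qquad D(w)=d(w,P(w)).
\]
The function $P$ is continuous, and $P(w)<G'(w)=L_\delta(w,w)$ for $w>w_c$. With Lemma \ref{lem:d} this gives
\begin{equation}\label{D}
D(w)=w\ \ (w\le w_c),\qquad D(w)<w\ \ (w>w_c),\qquad
\lim_{w\to\infty}P=\lim_{w\to\infty}D=0.
\end{equation}
In particular $D$ is bounded. It is also locally Lipschitz, since $P$ is $C^1$ on $[w_c,\infty)$. On that interval \eqref{IVP} says that $P'=-t\,m(t)/w$ with $t=D/w$. Hence, by \eqref{partials},
\begin{equation}\label{Pode}
(D-w)P'=L_w(D,w),\qquad w>w_c.
\end{equation}

\subsubsection*{The basic inequality}
\begin{prop}\label{prop:cal}
The function $V(w)=L(D(w),w)+P(w)(w-D(w))$ is $C^1$ on $(0,\infty)$, and $V(w)/w\to0$ as $w\to\infty$. For all $\delta,w>0$,
\begin{equation}\label{cal}
E(\delta,w):=L(\delta,w)-V(w)-V'(w)(\delta-w)\ge0,
\end{equation}
with equality if and only if $\delta=D(w)$.
\end{prop}
\begin{proof}
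On $(0,w_c]$ we have $V=G$, so $V'=P$. On $[w_c,\infty)$ the function $V$ is locally Lipschitz. Using $L_\delta(D,w)=P$ and \eqref{Pode}, we find that almost everywhere there
\[
V'=PD'+L_w(D,w)+P'(w-D)+P(1-D')=P.
\]
Since $P$ is continuous, $V$ is $C^1$ with $V'=P$ throughout, and $V(w)/w\to0$ by \eqref{D}. It follows that
\[
E(\delta,w)=L(\delta,w)-L(D,w)-L_\delta(D,w)(\delta-D),
\]
and the remaining claim is the strict convexity of $L$ in $\delta$.
\end{proof}

\section{Existence and uniqueness of minimizers and the critical displacement}\label{sec:min}

\begin{thm}\label{main}
Let $h$ satisfy \eqref{H}. There is a number $\lambda_c>\bar\lambda$ such that the following hold for every $\lambda>0$.
\begin{enumerate}
\item The functional $\hat I$ has exactly one minimizer $r_\lambda$ in $\A$, and $\hat I(r_\lambda)$ is finite. The minimizer belongs to $C^1(0,1]$, has $r_\lambda'>0$ there, and is a solution of the Euler--Lagrange equations of both $I$ and $\hat I$.
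\item If $\lambda\le\lambda_c$, then $r_\lambda(R)=\lambda R$.
\item If $\lambda>\lambda_c$, then $r_\lambda(0)>0$, so that $I(r_\lambda)=\infty$. The stress $\hat T$ is strictly increasing in $R$, and as $R\to0^+$,
\[
\hat T\to0,\qquad T=nk\ln\frac{R}{r_\lambda(0)}-k+o(1)\to-\infty.
\]
\item If $\lambda>\lambda_c$, then $r_\lambda$ extends uniquely to a solution on $(0,\infty)$. The extension satisfies $r_\lambda'<r_\lambda/R$, and both sides tend to $\lambda_c$ as $R\to\infty$. For each $\mu>\lambda_c$ we have $r_\mu(R)=r_\lambda(\alpha R)/\alpha$, where $\alpha$ is the unique root of $r_\lambda(\alpha)/\alpha=\mu$.
\item Conversely, let $r$ be a cavitating solution of \eqref{EL} on $(0,1]$ with $r(1)=\lambda$ and $\hat T\to0$ as $R\to0^+$. Then $\lambda>\lambda_c$ and $r=r_\lambda$.
\end{enumerate}
In particular, $\lambda_c>1$ if $\hat\Phi_{,1}(1,\ldots,1)=0$.
\end{thm}

\begin{proof}
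Let $\lambda_c$, $P$, $D$ and $V$ be as in Section \ref{sec:mod}.

\medskip\noindent\textit{Step 1: construction of $r_\lambda$.} By \eqref{kin}, equality in \eqref{cal} leads to the problem
\begin{equation}\label{flow}
Rw'=n\,(D(w)-w),\qquad w(1)=\lambda^n.
\end{equation}
This equation is autonomous in $\ln R$. Its right side is locally Lipschitz and at most $nw$ in modulus, so there is a unique positive solution, defined for all $R>0$. Put $r_\lambda=Rw^{1/n}$. This function is $C^1$, with $\delta=D(w)>0$ and $\hat T=P(w)$. Being positive and increasing, it has an integrable derivative on $(0,1)$, and so it belongs to $\A$.

If $\lambda\le\lambda_c$, then $w$ is constant by \eqref{D}. Thus $r_\lambda(R)=\lambda R$, and both sides of \eqref{ELT} vanish.

If $\lambda>\lambda_c$, then by \eqref{D} the function $w$ decreases strictly from $\infty$ to $w_c$ as $R$ runs from $0$ to $\infty$. Equations \eqref{flow} and \eqref{Pode} give
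\[
R\,\td{\hat T}{R}=n(D-w)P'=nL_w>0,
\]
which is \eqref{ELT}. As $R\to0^+$ we have $\hat T=P(w)\to0$. Integrating the first equation in \eqref{kin}, we get
\[
w(R)\le \frac{r_\lambda(0)^n}{R^n}+\sup D,
\]
and since $w$ is unbounded, $r_\lambda(0)>0$. The expansion of $T$ now follows from \eqref{null}.

Still for $\lambda>\lambda_c$, the ratio $t=D(w)/w$ is less than $1$ and tends to $1$ as $R\to\infty$. This gives the inequality and the limits in part 4. For $\mu>\lambda_c$ there is exactly one $\alpha$ with $w(\alpha)=\mu^n$. Then $w(\alpha R)$ solves \eqref{flow} with $\mu$ in place of $\lambda$, which is the scaling formula.

\medskip\noindent\textit{Step 2: minimality.} We claim that for all $r\in\A$,
\begin{equation}\label{claim}
J(r):=n\int_0^1R^{n-1}L(\delta,w)\,\dif R\ \ge\ V(\lambda^n),
\end{equation}
with equality if and only if $r=r_\lambda$. Since $\hat I=J/n-k\lambda^n\ln\lambda$, this will complete the proof of parts 1--3.

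Suppose first that $r(0)>0$. The function $w$ is positive and locally absolutely continuous on $(0,1]$, and by \eqref{kin} we have $nR^{n-1}(L-E)=(R^nV(w))'$ a.e. Therefore
\[
n\int_\eps^1R^{n-1}L\,\dif R=V(\lambda^n)-r(\eps)^n\,\frac{V(w(\eps))}{w(\eps)}
+n\int_\eps^1R^{n-1}E\,\dif R.
\]
As $\eps\to0^+$ we have $w(\eps)\to\infty$, so the middle term tends to zero by Proposition \ref{prop:cal}. Both integrands are bounded below, and monotone convergence gives
\[
J(r)=V(\lambda^n)+n\int_0^1R^{n-1}E(\delta,w)\,\dif R.
\]
Thus \eqref{claim} holds. Equality means that $\delta=D(w)$ a.e., that is, $w$ solves \eqref{flow} and $r=r_\lambda$.

Suppose now that $r(0)=0$. Then $\delta$ has mean $\lambda^n$ with respect to the probability measure $nR^{n-1}\dif R$ on $(0,1)$. By \eqref{G}, Jensen's inequality, and \eqref{cal} with $\delta=w=\lambda^n$,
\[
J(r)\ \ge\ n\int_0^1R^{n-1}G(\delta)\,\dif R\ \ge\ G(\lambda^n)\ \ge\ V(\lambda^n).
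\]
Since $G$ is strictly convex, equality holds throughout if and only if $r(R)=\lambda R$ and $D(\lambda^n)=\lambda^n$. The latter means that $\lambda\le\lambda_c$. By Step 1, for a function with $r(0)=0$ these two conditions together are equivalent to $r=r_\lambda$. This proves the claim.

\medskip\noindent\textit{Step 3: uniqueness of cavitating solutions.} Along any solution of \eqref{EL}, the pair $(w,\hat T)$ satisfies
\[
Rw'=n(\delta-w),\qquad R\hat T'=nL_w(\delta,w),\qquad\mbox{where }\delta=d(w,\hat T).
\]
This system is locally Lipschitz, so the extension in part 4 is unique. Moreover, every point at which $\delta=w$ is a rest point, and so cannot lie on a nonconstant trajectory (cf.\ \cite{Ba82,Si86a}).

Let $r$ be as in part 5. Since $w\to\infty$ as $R\to0^+$, we conclude that $\delta<w$ and $w'<0$ on $(0,1]$. Hence $\hat T$ is a function of $x=1/w\in(0,\lambda^{-n}]$. Dividing the two equations shows that this function, given the value $0$ at $x=0$, solves \eqref{IVP}. It lies below $G'(1/x)$ because $\delta<w$.

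The solution $y$ in Section \ref{sec:mod} was arbitrary, so we may repeat Steps 1 and 2 with a maximal continuation of this one. For that choice, $\lambda^n>w_c$ and $\delta=D(w)$ along $r$. Thus $r$ is the function constructed in Step 1, and by Step 2 it is the unique minimizer of $\hat I$ in $\A$. The minimizer does not depend on the choice of $y$, so $r=r_\lambda$. Finally, $\lambda>\lambda_c$ by part 2.
\end{proof}

\section{Concluding Remarks}
The proof identifies the least modified energy as $V(\lambda^n)/n-k\lambda^n\ln\lambda$. If $h$ is $C^2$, then $d$ is $C^1$ by the implicit function theorem, and \eqref{flow} shows that $r_\lambda\in C^2(0,\infty)$.

Several hypotheses of \cite{NeSi22} were not needed. These are $h''>0$, the blow up of $h$ at zero, its superlinear growth at infinity, and the bound $|\delta h'(c\delta)|\le K(h(\delta)+1)$ for $c$ near $1$. The conditions at zero and infinity serve there to control minimizing sequences, and the last bound to derive the Euler--Lagrange equation for a minimizer not yet known to be smooth. Neither task arises here. We also needed no Lipschitz estimate for \eqref{IVP} at $x=0$, because uniqueness was inherited from the minimization problem. We have not revisited the approximation by punctured balls or the computations in \cite[Sections 4 and 5]{NeSi22}.

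The last section of \cite{NeSi22} indicates an extension to the stored energy $\frac\kappa n\|\mathbf F\|^n+h(\det\mathbf F)$, and our argument covers it. Put $\phi(t)=\frac\kappa n(t^2+n-1)^{n/2}$ and redefine $k=\phi(0)$. The modified integrand proposed there is
\[
L=w\,(\phi(t)-k)+h(\delta)+k\delta(1+\ln w),
\]
for which $L_\delta=\phi'(t)+h'(\delta)+k(1+\ln w)$ and $L_w=t(1-t)m(t)$, with
\[
m(t)=\frac{\kappa(n-1)}{nt}\left[(1+t)(t^2+n-1)^{\frac n2-1}-(n-1)^{\frac n2-1}\right].
\]
This function is positive and extends continuously to $t=0$. The function $\phi'$ increases from $0$ to $\infty$ with positive derivative. These are the only properties of $m$ and of $\kappa t^{n-1}$ that we used. The identities \eqref{null} are unchanged, and \eqref{G} holds with $\phi(1)\delta$ in place of $\kappa\delta$. Hence Theorem \ref{main} holds for this material too.

\end{document}
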